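\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}
\newcommand{\x}{\mathbf x}
\newcommand{\bi}{\mathbf i}
\newcommand{\bo}{\mathbf o}
\newcommand{\by}{\mathbf y}

\title{From random constraints to Macdonald positivity via marked strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiline queues compute Macdonald polynomials, and their weights are probabilities when $q=1$. We show that for all $0<q,t<1$, every skew Macdonald polynomial is, up to a constant, the expected generating function of the semistandard tableaux that obey a set of independent random constraints. From the identity behind this formula we obtain a positive Littlewood--Richardson rule for a family of symmetric functions built by gluing rows and columns in any order. As an application, for every positive integer $k$, every skew Jack polynomial with parameter $1/k$ pairs nonnegatively with the Young symmetrizer of every skew diagram with no $2\times2$ square. The same assertion for partition diagrams would give Haglund's Schur positivity conjecture at $q=1$. We do not prove that conjecture, nor the nonnegativity of all Macdonald structure constants.
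\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The \emph{Macdonald polynomials} $P_\lambda(\x;q,t)$ \cite{Macdonald} are closely tied to interacting particle systems. Building on Martin's solution of the multispecies exclusion process on a ring \cite{Martin}, Corteel, Mandelshtam, and Williams \cite{CMW} wrote $P_\lambda$ as a sum over \emph{multiline queues}. At $q=1$ their weights come from a queueing procedure, and they asked for an interpretation at general $q$. The Markov chains of \cite{AMW,BDW} also require $q=1$. Probabilistic constructions of other kinds, valid for general $q$, were given by Diaconis and Ram \cite{DR} and by Borodin and Corwin \cite{BC}.

Such formulas explain why the monomial coefficients of $P_\lambda$ are positive, but two finer positivity properties are conjectural. The first is that the structure constants in
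\[
P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(q,t)P_\lambda
\]
are nonnegative for $0<q,t<1$. For Jack polynomials this is part of a conjecture of Stanley \cite{Stanley}; see \cite{Mickler} for recent work and \cite{Yip} for a formula with signs. The second is Haglund's conjecture (see \cite{AHW,HKOY}) that for each positive integer $k$, the Schur coefficients of $J_\lambda(\x;q,q^k)/(1-q)^{|\lambda|}$ lie in $\mathbb N[q]$, where $J_\lambda$ is the integral form of $P_\lambda$. It has been proved in special cases, for instance by Yoo \cite{Yoo}, and the Jack expansions of hook Schur functions are studied in \cite{Gaussian}.

Our goal is to give a probabilistic formula for general $q$, and to use it to prove positivity statements in the direction of these conjectures that hold for all skew shapes. We show the following.
\begin{enumerate}
\item A skew Macdonald polynomial is obtained from a skew Schur function by imposing independent random constraints on pairs of boxes.
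\item Each word in rows and columns determines an explicit symmetric function $K_W$, and multiplication by $K_W$ in the Macdonald basis is a sum over marked tableaux with nonnegative product weights.
\item The inequality predicted by Haglund's conjecture at $q=1$ holds for the Young symmetrizer of every ribbon, and of every disjoint union of ribbons.
\end{enumerate}
Items (2) and (3) are partial results: they prove the nonnegativity of certain positive combinations of the coefficients in the two conjectures, and not of every coefficient.

\subsection{Random constraints}

Fix real numbers $0<q,t<1$, and let $\Lambda$ be the ring of symmetric functions over $\mathbb R$. We draw diagrams in English notation. To the box $a$ in row $i$ and column $j$ we attach the number
\[
z_a=q^jt^{-i}.
\]

\begin{definition}\label{def:free}
An ordered pair $(a,b)$ of boxes of $\lambda/\mu$ is \emph{free} if either
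\begin{itemize}
\item $b$ is strictly to the right of $a$ and weakly above it, or
\item $b$ is strictly to the left of $a$ and strictly below it.
\end{itemize}
For a free pair we set $r_{ab}=r(z_b/z_a)$, where
\begin{equation}\label{eq:r}
r(u)=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)}=1+\frac{(1-q)(1-t/q)\,u}{(1-u)(1-tu)}.
\end{equation}
\end{definition}

For a free pair we have $z_b/z_a\le q$ or $z_b/z_a\ge 1/(qt)$. Hence $r_{ab}\ge1$ when $t\le q$, and $0<r_{ab}\le1$ when $q\le t$.

\begin{definition}\label{def:random}
Select each free pair $(a,b)$ independently with probability $1-\min(r_{ab},r_{ab}^{-1})$. A semistandard tableau $T$ of shape $\lambda/\mu$ \emph{survives} if every selected pair satisfies
\[
T(a)<T(b)\quad\text{in the case }t\le q,\qquad
T(a)\ge T(b)\quad\text{in the case }q\le t.
\]
When $q=t$ no pair is selected.
\end{definition}

\begin{remark}
Place a particle at site $\mu_i-i$ for each $i$. A semistandard tableau is then a trajectory of an exclusion process in discrete time, in which $T(i,j)$ is the time when particle $i$ jumps to site $j-i$. A selected pair prescribes the order of two of these jumps.
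\end{remark}

\subsection{Marked strips}

We will use the Pieri rules \cite[VI, (6.24)]{Macdonald}
\[
g_nP_\mu=\sum_\lambda\varphi_{\lambda/\mu}P_\lambda,\qquad
e_nP_\mu=\sum_\lambda\psi'_{\lambda/\mu}P_\lambda,
\]
where $\sum_n g_nw^n=\prod_i(tx_iw;q)_\infty/(x_iw;q)_\infty$. The sums are over horizontal and vertical strips $\lambda/\mu$ of size $n$, respectively, and the coefficients are explicit positive products. To handle both rules at once, we attach the following data to each of two \emph{types}.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{type}&\text{strips}&f_n&\pi_{\lambda/\mu}&\rho&\delta&\epsilon\\ \hline
\text{row}&\text{horizontal}&g_n&\varphi_{\lambda/\mu}&q&t&(1-t)/(1-q)\\
\text{column}&\text{vertical}&e_n&\psi'_{\lambda/\mu}&1/t&-1&1
\end{array}
\]
Given a type, and a new variable $y$, we set
\[
f(w)=\sum_{n\ge0}f_nw^n,\quad G(w)=\frac1{1-\delta wy},\quad
\kappa(u)=\frac{1-\rho u}{1-u},\quad \gamma(u)=\kappa(tu/q).
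\]

\begin{definition}\label{def:K}
Let $E(w)=\sum_n e_nw^n$, and let $\tau:\Lambda[y]\to\Lambda$ be the $\Lambda$-linear map given by
\begin{equation}\label{eq:tau}
\sum_{j\ge0}\tau(y^j)(-w)^j=\frac{1-E(w/t)/E(w)}{(1-1/t)\,w}.
\end{equation}
For each type, define $\Lambda$-linear operators $\beta_1,\beta_2,\dots$ on $\Lambda[y]$ by
\begin{equation}\label{eq:beta}
\sum_{n\ge1}w^{n-1}\beta_n(A)
=\epsilon f(w)G(w)\,\tau\big(G(w)A\big)+\delta y\,f(\rho w)G(w)G(\rho w)\,A.
\end{equation}
We write $R_n$ for $\beta_n$ in the row type and $C_n$ for $\beta_n$ in the column type, and we call $n$ the \emph{size} of the letter $R_n$ or $C_n$. For a word $W=(W_1,\dots,W_m)$ in these letters, set
\[
K_W=\tau\big(W_m\cdots W_1(1)\big)\in\Lambda.
\]
\end{definition}

A \emph{corner} of a partition is a box whose removal leaves a partition. For a strip $S$ of a given type, a box $b\in S$, and a box $c\notin S$, put
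\[
h_S(b)=\prod_{a\in S\setminus b}\kappa(z_b/z_a),\qquad
\Gamma(c,S)=\prod_{a\in S}\gamma(z_a/z_c).
\]

\begin{definition}\label{def:marked}
A \emph{marked tableau} of shape $\lambda/\mu$ and word $W$ is a chain of partitions
$\mu\subset\lambda^0\subset\lambda^1\subset\dots\subset\lambda^m=\lambda$
together with boxes $b_0,\dots,b_m$, such that
\begin{itemize}
\item $\lambda^0/\mu$ is the single box $b_0$;
\item for $i\ge1$, $S_i=\lambda^i/\lambda^{i-1}$ is a strip with the type and size of $W_i$;
\item for $i\ge1$, the box $b_i$ lies in $S_i$ and is a corner of $\lambda^i$.
\end{itemize}
Its \emph{weight} is
\[
\psi'_{\lambda^0/\mu}\prod_{i=1}^m\pi_{\lambda^i/\lambda^{i-1}}\;\Gamma(b_{i-1},S_i)\;h_{S_i}(b_i),
\]
where the $i$th factor is computed in the type of $W_i$.
\end{definition}

\subsection{The main results}

\begin{theorem}\label{thm:random}
For every skew shape $\lambda/\mu$ there is a constant $Z>0$, depending only on $\lambda,\mu,q,t$, such that
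\[
P_{\lambda/\mu}(\x;q,t)=\frac1Z\;\mathbb E\Big[\sum_{T\text{ survives}}\x^T\Big].
\]
When $\mu=\emptyset$, the constant $Z$ is the survival probability of the tableau whose $i$th row is filled with $i$'s.
\end{theorem}

\begin{example}
The shape $(2,1)$ has three free pairs, with $z_b/z_a$ equal to $q$, $qt$, and $1/(qt)$. Since $r(1/(qt))=r(q)$, Theorem~\ref{thm:random} gives
\[
P_{(2,1)}=m_{(2,1)}+\big(r(q)+r(qt)\big)m_{(1,1,1)},
\]
and indeed $r(q)+r(qt)=(1-t)(2+q+t+2qt)/(1-qt^2)$.
\end{example}

\begin{theorem}\label{thm:rule}
For every word $W$ and all partitions $\lambda,\mu$, the coefficient of $P_\lambda$ in $K_WP_\mu$ is the total weight of the marked tableaux of shape $\lambda/\mu$ and word $W$. All the weights are nonnegative. A weight is positive exactly when $S_i\cup\{b_{i-1}\}$ is a strip of the type of $W_i$ for every $i$.
\end{theorem}

Taking $\mu=\emptyset$ gives $K_W=\sum_\nu a_{W,\nu}P_\nu$ with $a_{W,\nu}\ge0$. Thus Theorem~\ref{thm:rule} is a positive formula for $\sum_\nu a_{W,\nu}f^\lambda_{\mu\nu}$.

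Our third result concerns the Jack polynomials $P^{(\alpha)}_\lambda$, which arise by setting $q=t^\alpha$ and letting $t\to1$. For a permutation $v$, let $\ch(v)$ be the product of the power sums $p_\ell$ over the lengths $\ell$ of its cycles, and extend $\ch$ linearly. The \emph{Young symmetrizer} of a skew diagram $D$ is $c_D=\sum_{u,v}\sgn(v)\,uv$, where $u$ and $v$ run over the permutations of $D$ preserving its rows and its columns, respectively. Let $\langle\cdot,\cdot\rangle$ be the Hall inner product.

\begin{theorem}\label{thm:haglund}
Let $k$ be a positive integer and let $D$ be a skew diagram containing no $2\times2$ square. Then for every skew shape $\lambda/\mu$,
\begin{equation}\label{eq:haglund}
\big\langle P^{(1/k)}_{\lambda/\mu},\ \ch(c_D)\big\rangle\ge0.
\end{equation}
\end{theorem}

\begin{remark}
If $D$ is the diagram of a partition $\nu$, then $\ch(c_D)$ is a positive multiple of $s_\nu$. So Haglund's conjecture at $q=1$ asks for \eqref{eq:haglund} when $\mu=\emptyset$ and $D$ is a partition diagram. Our method does not reach diagrams containing a $2\times 2$ square.

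The integrality of $k$ is needed in Theorem~\ref{thm:haglund}. If $\lambda/\mu=(n)$ and $D$ is a column, the left side of \eqref{eq:haglund} is a positive multiple of $\binom kn$. For nonintegral $k>0$ this is negative at $n=\lfloor k\rfloor+2$.
\end{remark}

The paper is organized as follows. In Section~\ref{sec:split} we determine what happens to a Pieri coefficient when a strip is cut in two, and deduce Theorem~\ref{thm:random}. In Section~\ref{sec:marked} we combine this with partial fractions to prove Theorem~\ref{thm:rule}. Theorem~\ref{thm:haglund} is proved in Section~\ref{sec:young}. In Section~\ref{sec:compare} we explain which parts of our formulas have precedents, and we return to multiline queues.

\section{Splitting a strip: the proof of Theorem~\ref{thm:random}}\label{sec:split}

We start from the tableau formula \cite[VI, (7.13$'$)]{Macdonald}
\[
P_{\lambda/\mu}=\sum_T\psi_T\,\x^T.
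\]
Here $T$ runs over semistandard tableaux, viewed as chains of horizontal strips, and $\psi_T$ is the product of the coefficients $\psi$ of these strips. For a horizontal strip $\lambda/\mu$ and any $N\ge\ell(\lambda)$, we have \cite[VI.6, Example 2]{Macdonald}
\begin{equation}\label{eq:psi}
\psi_{\lambda/\mu}=\prod_{1\le i\le j\le N}
\frac{\xi(q^{\mu_i-\mu_j}t^{j-i})\;\xi(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}
{\xi(q^{\lambda_i-\mu_j}t^{j-i})\;\xi(q^{\mu_i-\lambda_{j+1}}t^{j-i})},
\qquad \xi(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\mu\subseteq\nu\subseteq\lambda$ be partitions such that $\lambda/\mu$ is a horizontal strip. Then every pair $(a,b)$ with $a\in\nu/\mu$ and $b\in\lambda/\nu$ is free, and
\[
\psi_{\nu/\mu}\,\psi_{\lambda/\nu}=\psi_{\lambda/\mu}\prod_{a\in\nu/\mu}\ \prod_{b\in\lambda/\nu}r(z_b/z_a).
\]
\end{lemma}

\begin{proof}
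The boxes of a horizontal strip lie in distinct columns and rise weakly from left to right. Since $\nu$ is a partition, $b$ cannot be to the left of $a$ in the same row. So $(a,b)$ is free.

Let $\eta(u)=\xi(u/q)/\xi(u)=(1-tu/q)/(1-u)$. From \eqref{eq:r} we get
\begin{equation}\label{eq:rsym}
r(u)=\frac{\eta(u)}{\eta(qu)}\qquad\text{and}\qquad r\Big(\frac1{tu}\Big)=r(u).
\end{equation}
Write $\hat\mu_j=q^{\mu_j}t^{-j}$, and similarly for $\nu$ and $\lambda$. As $a$ runs over row $i$ of $\lambda/\mu$, the number $z_a$ runs over $q\hat\mu_i,q^2\hat\mu_i,\dots,\hat\lambda_i$. By telescoping, \eqref{eq:psi} becomes
\[
\psi_{\lambda/\mu}=\prod_{a\in\lambda/\mu}\ \prod_{j=\row(a)}^N
\frac{\eta(z_a/\hat\mu_j)}{\eta\big(z_a/(t\hat\lambda_{j+1})\big)}.
\]
Every argument of $\eta$ here is at most $q$, so each factor is finite and positive. Applying this formula to all three strips, we find that $\psi_{\nu/\mu}\psi_{\lambda/\nu}/\psi_{\lambda/\mu}$ equals
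\[
\prod_{b\in\lambda/\nu}\ \prod_{j=\row(b)}^N\frac{\eta(z_b/\hat\nu_j)}{\eta(z_b/\hat\mu_j)}
\ \cdot\
\prod_{a\in\nu/\mu}\ \prod_{j=\row(a)}^N
\frac{\eta\big(z_a/(t\hat\lambda_{j+1})\big)}{\eta\big(z_a/(t\hat\nu_{j+1})\big)}.
\]
We now telescope again, using the first identity in \eqref{eq:rsym}. The first double product is the product of $r(z_b/z_a)$ over the pairs with $\row(a)\ge\row(b)$. The second is the product of $r(z_a/(tz_b))$ over the pairs with $\row(a)<\row(b)$. The second identity in \eqref{eq:rsym} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:pairs}
For a semistandard tableau $T$ of shape $\lambda/\mu$, let $r_T$ be the product of $r_{ab}$ over the free pairs with $T(a)<T(b)$. Then $\psi_T/r_T$ does not depend on $T$.
\end{proposition}

\begin{proof}
Both $\psi_T$ and $r_T$ depend only on the chain of nonempty strips of $T$. By Lemma~\ref{lem:split}, cutting one strip in two multiplies them by the same factor. Repeated cutting leads to a standard tableau, so it is enough to compare standard tableaux.

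Any two standard tableaux of the same shape are connected by moves that exchange consecutive entries lying in different rows and columns. The two boxes involved in such a move form a horizontal strip. Thus the tableaux before and after the move are obtained by cutting the same semistandard tableau, and they have the same ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $q\le t$, then $T$ survives exactly when no pair with $T(a)<T(b)$ is selected. This has probability $r_T$. If $t\le q$, then $T$ survives exactly when no pair with $T(a)\ge T(b)$ is selected. This has probability $r_T/\prod r_{ab}$, where the product is over all free pairs. In both cases Proposition~\ref{prop:pairs} shows that the survival probability is $Z\psi_T$ for a constant $Z>0$. The last assertion holds because the coefficient of $\x^\lambda$ in $P_\lambda$ is $1$.
\end{proof}

\section{Operators on marked partitions: the proof of Theorem~\ref{thm:rule}}\label{sec:marked}

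In this section we fix one of the two types, and ``strip'' means a strip of that type. We write $\pi_S$ for $\pi_{\lambda/\mu}$ when $S=\lambda/\mu$ and the partitions are clear from context. We also set $[n]=(1-\rho^n)/(1-\rho)$.

\begin{lemma}\label{lem:glue}
Let $S=\nu/\mu$ and $S'=\lambda/\nu$ be strips, one of which is a single box. Then $\gamma(z_b/z_a)$ is finite and nonnegative for all $a\in S$ and $b\in S'$. These numbers are all positive if and only if $\lambda/\mu$ is a strip. Moreover
\[
\pi_{S}\,\pi_{S'}\prod_{a\in S,\,b\in S'}\gamma(z_b/z_a)=
\begin{cases}
\pi_{\lambda/\mu}\prod_{a\in S,\,b\in S'}\kappa(z_b/z_a)&\text{if $\lambda/\mu$ is a strip,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The shape $\lambda/\mu$ is a strip together with one box, so it contains no $2\times2$ square. Hence $b$ is not both strictly below and strictly to the right of $a$. Since $\nu$ is a partition, $b$ is not both weakly above and weakly to the left of $a$. So there are two possibilities for $u=z_b/z_a$.
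\begin{itemize}
\item If $b$ is strictly to the right of $a$ and weakly above it, then $u\le q$, with equality only for the right neighbor of $a$.
\item If $b$ is strictly below $a$ and weakly to its left, then $u\ge1/t$, with equality only for the lower neighbor of $a$.
\end{itemize}
We have $\gamma(u)=(1-tu)/(1-tu/q)$ in the row type and $\gamma(u)=(1-u/q)/(1-tu/q)$ in the column type. Both are finite and nonnegative on these two ranges. The first vanishes only at $u=1/t$ and the second only at $u=q$. So some factor vanishes exactly when $\lambda/\mu$ fails to be a strip.

Now suppose that $\lambda/\mu$ is a strip. In the row type, $\varphi_{\lambda/\mu}=\psi_{\lambda/\mu}\,n_\mu/n_\lambda$, where $n_\lambda$ is the squared norm of $P_\lambda$ \cite[VI.6]{Macdonald}. So Lemma~\ref{lem:split} also holds for $\varphi$, and the identity follows from $r(u)\gamma(u)=\kappa(u)$.

In the column type, $\psi'_{\lambda/\mu}(q,t)=\psi_{\lambda'/\mu'}(t,q)$ \cite[VI.6]{Macdonald}. Transposing the diagram and exchanging $q$ with $t$ replaces $z_a$ by $1/z_a$. So Lemma~\ref{lem:split} holds for $\psi'$ and vertical strips, with $r(u)$ replaced by
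\[
\frac{(1-t/u)(1-q/(tu))}{(1-1/u)(1-q/u)}=\frac{(1-u/t)(1-tu/q)}{(1-u)(1-u/q)}.
\]
The product of this function with $\gamma(u)$ is again $\kappa(u)$.
\end{proof}

The boxes of a strip $S$ have distinct values of $z$. For $a\in S$ we define
\[
h^*_S(a)=\prod_{b\in S\setminus a}\kappa(z_b/z_a).
\]

\begin{lemma}\label{lem:h}
Let $S=\lambda/\mu$ be a strip of size $n$.
\begin{enumerate}
\item We have $h_S(b)>0$ if $b$ is a corner of $\lambda$, and $h_S(b)=0$ otherwise. We have $h_S^*(a)=0$ unless $\mu\cup a$ is a partition.
\item For distinct $a,b\in S$ we have $h^*_S(a)\,h_{S\setminus a}(b)=h_S(b)\,h^*_{S\setminus b}(a)$.
\item We have $\sum_a h_S(a)=\sum_a h_S^*(a)=[n]$, and as rational functions of $v$,
\begin{align}
\prod_{a\in S}\gamma(v/z_a)&=1+\sum_{a\in S}h_S(a)\big(\gamma(v/z_a)-1\big),\label{eq:pf1}\\
\prod_{a\in S}\gamma(z_a/v)&=1+\sum_{a\in S}h^*_S(a)\big(\gamma(z_a/v)-1\big).\label{eq:pf2}
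\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the row type. If $b$ is not a corner, then its right neighbor lies in $S$ and contributes $\kappa(1/q)=0$. If $b$ is a corner, then each ratio $z_b/z_a$ is at most $q$ or at least $1/(qt)$, and $\kappa$ is positive there. If $\mu\cup a$ is not a partition, then the left neighbor of $a$ lies in $S$ and contributes $\kappa(1/q)=0$. In the column type we use the lower and upper neighbors and $\kappa(t)=0$. The ratios at a corner are then at most $qt$ or at least $1/t$, where $\kappa$ is again positive.

In (2), the two sides are products of the same factors.

For (3), rescaling $v$ lets us replace $\gamma$ by $\kappa$. The two sides of each identity then have the same simple poles $v=z_a$, with the same residues, and are bounded at infinity. They agree at $v=0$ in \eqref{eq:pf1} and at $v=\infty$ in \eqref{eq:pf2}, so they are equal. Evaluating \eqref{eq:pf1} at $v=\infty$ and \eqref{eq:pf2} at $v=0$ gives the two sums.
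\end{proof}

Lemmas~\ref{lem:glue} and \ref{lem:h}(1) prove the assertions about signs in Theorem~\ref{thm:rule}. It remains to show that the sum over marked tableaux describes multiplication by $K_W$.

Let $M$ be the vector space with basis $[\lambda,b]$, where $b$ is a corner of $\lambda$. We define three linear maps, which do not depend on the type:
\begin{align*}
\bi&:\Lambda\to M, & \bi P_\mu&=\sum_b\psi'_{(\mu\cup b)/\mu}\,[\mu\cup b,b],\\
\by&:M\to M, & \by[\mu,c]&=\sum_b\psi'_{(\mu\cup b)/\mu}\,\frac{(1-t)z_b}{qz_c-tz_b}\,[\mu\cup b,b],\\
\bo&:M\to\Lambda, & \bo[\lambda,b]&=P_\lambda.
\end{align*}
The sums are over the boxes that can be added to $\mu$. Put $I=\epsilon\bi$ and $Y=\delta\by$. Since $f_1=\epsilon e_1$, the coefficient of a single box is $\pi_b=\epsilon\psi'_{(\mu\cup b)/\mu}$. Substituting the values from the table, we get in both types
\[
IP_\mu=\sum_b\pi_b\,[\mu\cup b,b],\qquad
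Y[\mu,c]=\sum_b\pi_b\big(\gamma(z_b/z_c)-1\big)[\mu\cup b,b].
\]
Next we define three families of maps that add a strip $S=\lambda/\mu$ of size $n$:
\begin{align*}
U_nP_\mu&=\sum_{S}\sum_{b\in S}\pi_S\,h_S(b)\,[\lambda,b]&&(n\ge1),\\
V_n[\mu,c]&=\sum_S\pi_S\,\Gamma(c,S)\,P_\lambda&&(n\ge0),\\
B_n[\mu,c]&=\sum_S\sum_{b\in S}\pi_S\,\Gamma(c,S)\,h_S(b)\,[\lambda,b]&&(n\ge1).
\end{align*}
By Lemma~\ref{lem:h}(1), only corners $b$ contribute. Note that $U_1=I$ and $V_0=\bo$. From now on we identify an element of $\Lambda$ with the operator of multiplication by it.

\begin{lemma}\label{lem:relations}
For $n\ge1$ we have
\begin{align}
\bo\,U_n&=[n]f_n,\label{eq:rel0}\\
U_{n+1}&=If_n+YU_n,\label{eq:rel1}\\
V_n&=f_n\bo+V_{n-1}Y,\label{eq:rel2}\\
B_nI&=[n]\,U_{n+1},\label{eq:rel3}\\
YB_n+IV_n&=B_nY+U_{n+1}\bo.\label{eq:rel4}
\end{align}
\end{lemma}

\begin{proof}
We compare the coefficients leading from $P_\mu$ or $[\mu,c]$ to $P_\lambda$ or $[\lambda,b]$. Let $S=\lambda/\mu$. When $b$ is present, all the coefficients vanish unless $b\in S$, so we assume this and put $S'=S\setminus b$. Lemma~\ref{lem:h}(1) allows us to extend each sum over an intermediate marked box to the whole strip.

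Equation \eqref{eq:rel0} follows from Lemma~\ref{lem:h}(3) and the Pieri rule.

On the right side of \eqref{eq:rel1}, the coefficient is zero unless $S'$ is a strip. In that case, by \eqref{eq:pf1}, it is
\[
\pi_{S'}\pi_b\Big(1+\sum_{a\in S'}h_{S'}(a)\big(\gamma(z_b/z_a)-1\big)\Big)
=\pi_{S'}\pi_b\prod_{a\in S'}\gamma(z_b/z_a).
\]
By Lemma~\ref{lem:glue} this is $\pi_Sh_S(b)$ if $S$ is a strip and zero otherwise, which proves \eqref{eq:rel1}. The same computation applies to the left side of \eqref{eq:rel4}, with the extra factor $\Gamma(c,S')$. So the coefficient there is
\begin{equation}\label{eq:common}
\pi_S\,h_S(b)\,\Gamma(c,S')
\end{equation}
if $S$ is a strip, and zero otherwise.

Each of $V_{n-1}Y$, $B_nI$, and $B_nY$ first adds a box $a$ and then the strip $S\setminus a$. Its terms therefore contain the factor $\pi_a\pi_{S\setminus a}\Gamma(a,S\setminus a)$. By Lemma~\ref{lem:glue} this factor is zero unless $S$ is a strip, and then it equals $\pi_Sh_S^*(a)$. So assume that $S$ is a strip. By \eqref{eq:pf2}, the coefficient on the right side of \eqref{eq:rel2} is
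\[
\pi_S\Big(1+\sum_{a\in S}h_S^*(a)\big(\gamma(z_a/z_c)-1\big)\Big)=\pi_S\,\Gamma(c,S),
\]
which proves \eqref{eq:rel2}. By Lemma~\ref{lem:h}(2), the coefficient in $B_nI$ is
\[
\pi_S\sum_{a\in S'}h_S^*(a)h_{S\setminus a}(b)=\pi_Sh_S(b)\sum_{a\in S'}h^*_{S'}(a)=[n]\,\pi_Sh_S(b),
\]
which proves \eqref{eq:rel3}. In the same way, the coefficient on the right side of \eqref{eq:rel4} is
\[
\pi_Sh_S(b)\Big(1+\sum_{a\in S'}h^*_{S'}(a)\big(\gamma(z_a/z_c)-1\big)\Big).
\]
By \eqref{eq:pf2} this equals \eqref{eq:common}.
\end{proof}

For $A=\sum_jA_jy^j\in\Lambda[y]$, define the linear map
\[
\Phi(A)=\sum_j\by^j\,\bi\,A_j:\ \Lambda\to M.
\]
Then $\Phi(yA)=\by\,\Phi(A)$, and $\Phi(Ag)=\Phi(A)\,g$ for $g\in\Lambda$. The point of the next proposition is that the same $\Phi$ works for both types.

\begin{proposition}\label{prop:intertwine}
For all $A\in\Lambda[y]$ and $n\ge1$ we have
\[
\bo\,\Phi(A)=\tau(A)\qquad\text{and}\qquad B_n\Phi(A)=\Phi\big(\beta_n(A)\big).
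\]
\end{proposition}

\begin{proof}
We work with the formal series
\[
U(w)=\sum_{n\ge0}U_{n+1}w^n,\quad V(w)=\sum_{n\ge0}V_nw^n,\quad B(w)=\sum_{n\ge0}B_{n+1}w^n,
\]
and we write $\beta(w)A$ for the series \eqref{eq:beta}. Equations \eqref{eq:rel1} and \eqref{eq:rel2} say that
\begin{equation}\label{eq:UV}
U(w)=\Phi\big(\epsilon f(w)G(w)\big),\qquad V(w)=f(w)\,\bo\,(1-wY)^{-1}.
\end{equation}
By \eqref{eq:rel0} we have $\bo\,U(w)=(f(w)-f(\rho w))/((1-\rho)w)$. Composing on the right with $1/f(w)$ gives
\begin{equation}\label{eq:trace}
\bo\,\Phi\big(\epsilon G(w)\big)=\frac{1-f(\rho w)/f(w)}{(1-\rho)w}.
\end{equation}
In the column type, comparison with \eqref{eq:tau} shows that $\bo\,\Phi(y^j)=\tau(y^j)$ for all $j$. This proves the first assertion. Consequently the left side of \eqref{eq:trace} is $\epsilon\,\tau(G(w))$ in both types.

For the second assertion it is enough to treat $A=y^j$, and we use induction on $j$. We have $G(w)-G(\rho w)=(1-\rho)\,\delta wy\,G(w)G(\rho w)$. Together with \eqref{eq:trace}, this gives
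\begin{align*}
\beta(w)1&=\frac{G(w)\big(f(w)-f(\rho w)\big)+f(\rho w)\big(G(w)-G(\rho w)\big)}{(1-\rho)w}\\
&=\frac{f(w)G(w)-f(\rho w)G(\rho w)}{(1-\rho)w}.
\end{align*}
By \eqref{eq:UV} and \eqref{eq:rel3},
\[
\epsilon\,\Phi\big(\beta(w)1\big)=\frac{U(w)-U(\rho w)}{(1-\rho)w}=B(w)I=\epsilon\,B(w)\Phi(1).
\]
This is the base case.

Multiplying \eqref{eq:rel4} by $w^n$ and summing, we get
\[
w\big(B(w)Y-YB(w)\big)=IV(w)-U(w)\,\bo.
\]
Compose on the right with $\Phi(A)$. By \eqref{eq:UV} and the first assertion,
\[
w\big(B(w)\Phi(\delta yA)-YB(w)\Phi(A)\big)
=\Phi\Big(\epsilon f(w)\big(\tau(G(w)A)-G(w)\tau(A)\big)\Big).
\]
On the other hand, since $\delta wy\,G(w)=G(w)-1$, the definition \eqref{eq:beta} gives
\[
w\big(\beta(w)(\delta yA)-\delta y\,\beta(w)A\big)=\epsilon f(w)\big(\tau(G(w)A)-G(w)\tau(A)\big).
\]
Applying $\Phi$ and comparing the last two equations, we see that the assertion for $A$ implies the assertion for $yA$.
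\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Let $B^{(i)}$ be the operator $B_n$ with the type and size of $W_i$. By definition, the coefficient of $P_\lambda$ in $\bo\,B^{(m)}\cdots B^{(1)}\,\bi\,P_\mu$ is the total weight of the marked tableaux of shape $\lambda/\mu$ and word $W$. Since $\bi=\Phi(1)$, Proposition~\ref{prop:intertwine} gives
\[
\bo\,B^{(m)}\cdots B^{(1)}\,\bi=\bo\,\Phi\big(W_m\cdots W_1(1)\big)=K_W.
\]
The signs of the weights were determined after Lemma~\ref{lem:h}.
\end{proof}

\section{Young symmetrizers: the proof of Theorem~\ref{thm:haglund}}\label{sec:young}

We now set $q=t^\alpha$, let $t\to1$, and write $\theta=1/\alpha$. Let $H(w)=\sum_nh_nw^n$ be the generating function of the complete symmetric functions. In the limit, $\sum_n g_nw^n$ becomes $\Pi=H(w)^\theta$, and \eqref{eq:tau} becomes $\tau(y^j)=p_{j+1}$. With $G=1/(1-wy)$ and $\bar G=1/(1+wy)$, the operators \eqref{eq:beta} become
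\begin{align}
R(w)A=\sum_{n\ge1}w^{n-1}R_n(A)&=\Pi\,\big(\theta\,G\,\tau(GA)+yG^2A\big),\label{eq:Rjack}\\
\sum_{n\ge1}w^{n-1}C_n(A)&=E(w)\big(\bar G\,\tau(\bar GA)-y\bar G^2A\big).\label{eq:Cjack}
\end{align}
We denote by $R_n^{\circ}$ and $R^\circ(w)$ the operators \eqref{eq:Rjack} at $\theta=1$.

\begin{lemma}\label{lem:ribbon}
Let $D$ be a ribbon, that is, a connected skew diagram with no $2\times2$ square. Then $\ch(c_D)$ is a positive multiple of $\tau(W_m\cdots W_1(1))$ for some word in the letters $R_n^\circ$ and $C_n$.
\end{lemma}

\begin{proof}
Number the boxes $1,2,\dots$ along the ribbon. The rows and columns with at least two boxes are then intervals, each starting at the point where the previous one ends. Let $\sigma_i$ be the sum of all permutations of the $i$th interval, taken with signs if that interval is a column.

If two permutations act on sets having one point in common, their product in either order joins the two cycles through that point and leaves the other cycles unchanged. So the cycle type of a product of one permutation from each interval does not depend on the order of the factors, and $\ch(c_D)=\ch(\sigma_1\cdots\sigma_m)$.

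For a permutation $v$ of $\{1,\dots,a\}$, define $\ch^\bullet(v)\in\Lambda[y]$ as we defined $\ch(v)$, except that the cycle through $a$ contributes $y^{\ell-1}$ in place of $p_\ell$. Then $\tau(\ch^\bullet(v))=\ch(v)$. Let $\sigma$ be the sum of all permutations of $\{a,\dots,a+n\}$. We claim that
\begin{equation}\label{eq:step}
\ch^\bullet(v\sigma)=(n-1)!\,R_n^\circ(A),\qquad\text{where }A=\ch^\bullet(v).
\end{equation}

To see this, take a permutation in $\sigma$ and follow it from $a$, and from $a+n$, until it next reaches one of these two points. Suppose that it passes through $i$ and $j$ other points on the way, and let $l=n-1-i-j$. The two ordered lists of points can be chosen in $(n-1)!/l!$ ways, and the permutations of the remaining points contribute $l!\,h_l$. If $a$ and $a+n$ lie in different cycles, the remaining factor in $\ch^\bullet$ is $y^j\tau(y^iA)$. If they lie in the same cycle, it is $y^{i+j+1}A$. Summing over $i$ and $j$ gives \eqref{eq:step}.

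When $\sigma$ is taken with signs, $h_l$ is replaced by $e_l$, and the two cases acquire the signs $(-1)^{i+j}$ and $(-1)^{i+j+1}$. This gives \eqref{eq:step} with $C_n$ in place of $R_n^\circ$. The lemma follows by induction on $m$.
\end{proof}

Let $\mathcal P$ be the set of $g\in\Lambda$ such that $gP^{(\alpha)}_\mu$ has nonnegative coefficients in the basis $\{P^{(\alpha)}_\lambda\}$ for every $\mu$. This convex cone is closed under products, and it contains the coefficients of $\Pi$ by the Pieri rule.

Let $\mathcal K$ be the set of $A\in\Lambda[y]$ such that $\tau(W_m\cdots W_1(A))\in\mathcal P$ for every word in the letters $R_n$ and $C_n$, including the empty word. Then $\mathcal K$ is a convex cone which is stable under $R_n$, under $C_n$, and under multiplication by elements of $\mathcal P$. Also $\tau(\mathcal K)\subseteq\mathcal P$. Letting $t\to1$ in Theorem~\ref{thm:rule} shows that $1\in\mathcal K$.

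\begin{lemma}\label{lem:cone}
If $\alpha=k$ is a positive integer, then $\mathcal K$ is stable under every $R_n^\circ$.
\end{lemma}

\begin{proof}
For $k=1$ we have $R_n^\circ=R_n$, so assume that $k\ge2$. Put $L=\Pi G$. Since $H(w)=\Pi^k$, equation \eqref{eq:Rjack} gives
\begin{equation}\label{eq:colors}
R^\circ(w)A=\Pi^{k-1}\,R(w)A+(1-\theta)\,\Pi^{k-2}\,\tau(LA)\,L.
\end{equation}
The exponents $k-1$ and $k-2$ are nonnegative integers, so these powers of $\Pi$ have coefficients in $\mathcal P$. It remains to show that $L$ has coefficients in $\mathcal K$, and that $\tau(LA)$ has coefficients in $\mathcal P$ when $A\in\mathcal K$.

Differentiating with respect to $w$, we have $\Pi'=\theta\,\tau(G)\,\Pi$ and $G'=yG^2$. Therefore
\[
L'=\Pi\big(\theta\,\tau(G)G+yG^2\big)=R(w)1
\]
and
\[
\tau(L'A)=\Pi\big(\theta\,\tau(G)\tau(GA)+\tau(yG^2A)\big)=\tau\big(R(w)A\big).
\]
So for $n\ge1$, the coefficients of $w^n$ in $L$ and $\tau(LA)$ are $R_n(1)/n\in\mathcal K$ and $\tau(R_n(A))/n\in\mathcal P$. The constant terms are $1\in\mathcal K$ and $\tau(A)\in\mathcal P$.
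\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haglund}]
Let $\alpha=k$. By Lemmas~\ref{lem:ribbon} and \ref{lem:cone}, we have $\ch(c_D)\in\mathcal P$ for every ribbon $D$. Since $\ch(c_D)$ is multiplicative over connected components, the same holds for every skew diagram with no $2\times2$ square.

Let $\omega$ be the involution $p_j\mapsto(-1)^{j-1}p_j$. By the definition of skew functions and Macdonald duality \cite[VI, (7.6) and (7.16)]{Macdonald}, the coefficient of $P^{(k)}_{\lambda'}$ in $gP^{(k)}_{\mu'}$ is $\langle P^{(1/k)}_{\lambda/\mu},\omega g\rangle$. Take $g=\ch(c_{D'})\in\mathcal P$, where $D'$ is the transpose of $D$. Then $\omega g=\ch(c_D)$, and \eqref{eq:haglund} follows.
\end{proof}

\begin{example}\label{ex:zigzag}
For $W=(C_1,R_1,C_1)$, equations \eqref{eq:Rjack} and \eqref{eq:Cjack} give
\begin{align*}
K_W&=\theta(p_1^2-p_2)^2+p_1^2p_2-2p_1p_3+p_4\\
&=\frac{2(\alpha+2)}{\alpha}\Big(P^{(\alpha)}_{(2,2)}+\frac{\alpha(\alpha+3)}{(\alpha+1)(\alpha+2)}P^{(\alpha)}_{(2,1,1)}\Big).
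\end{align*}
The only product of hook Jack polynomials with leading term $(2,2)$ is $e_2^2$. In $e_2^2$ the coefficient of $P^{(\alpha)}_{(2,1,1)}$ is $2\alpha/(\alpha+1)$, which is larger than the coefficient inside the parentheses. Hence $K_W$ is not a nonnegative combination of products of hook Jack polynomials. In particular, the positivity in Theorem~\ref{thm:rule} does not come from iterating the Pieri rules.
\end{example}

\section{Comparing our formulas to earlier ones}\label{sec:compare}

For straight shapes, Feigin, Hoshino, Shibahara, Shiraishi, and Yanagida \cite[Section 1]{FHSSY} expressed $\psi_T$ as a limit of products over pairs of boxes, and Proposition~\ref{prop:pairs} with $\mu=\emptyset$ is equivalent to their formula. What Theorem~\ref{thm:random} adds is the extension to skew shapes and the observation that the factors that vary are probabilities of independent events.

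Sums over standard tableaux with a Cauchy kernel between consecutive boxes, as in our operator $\by$, come from the action of the shuffle algebra on Macdonald polynomials \cite{FT,Negut}. The spaces $M$ and $\Lambda[y]$ correspond to the case of one marked box in the work of Carlsson, Gorsky, and Mellit \cite{CGM}, which Griffin, Mellit, Romero, Weigl, and Wen \cite{GMRWW} used to expand chromatic symmetric functions in Macdonald polynomials. Words whose letters all have size one, or all have the same type, are close to these results. The contribution of Theorem~\ref{thm:rule} is to glue horizontal and vertical strips of arbitrary sizes with nonnegative weights, and to identify the result by \eqref{eq:beta}. This closed form is what makes \eqref{eq:colors} available. The idea of studying Jack polynomials through deformed Young symmetrizers goes back to Hanlon \cite{Hanlon}.

We end with the question from \cite{CMW} mentioned in the introduction, which has a direct answer when $q$ is a power of $t$. We use the terminology of \cite[Section 1.2]{CMW}. There $F_\mu$ is the generating function of multiline queues with bottom row $\mu$, and $P_\lambda$ is the sum of $F_\mu$ over the rearrangements $\mu$ of $\lambda$. Each ball in column $j$ has weight $x_j$. A nontrivial pairing of label $i$ from row $s$ to row $s-1$ has weight
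\begin{equation}\label{eq:mlq}
\frac{(1-t)\,t^{\#\mathrm{skipped}}}{1-q^{i-s+1}t^{\#\mathrm{free}}},
\end{equation}
multiplied by $q^{i-s+1}$ if it wraps around the cylinder. At $q=1$ the pairing weights are the probabilities in Martin's procedure. So choosing the rows independently, with probabilities proportional to their $\x$-weights, and then running that procedure produces a queue with probability proportional to its weight.

\begin{proposition}\label{prop:queue}
Let $\lambda$ have $n$ parts, zeros allowed, and let $k\ge0$ be an integer. Append $k$ new parts equal to $j$ for each $1\le j<\lambda_1$, together with one new column for each new part, placed to the right of column $n$. Give all columns positive weights and sample a multiline queue at $q=1$. Condition on the event that each new column contains only a vertical strand, whose label is the corresponding new part. Then the bottom row of the first $n$ columns equals $\mu$ with probability
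\[
\frac{F_\mu(x_1,\dots,x_n;t^k,t)}{P_\lambda(x_1,\dots,x_n;t^k,t)}.
\]
\end{proposition}

\begin{proof}
Deleting the new columns is a bijection from the queues in the conditioning event to the multiline queues for $\lambda$. The new columns contribute a fixed monomial and only trivial pairings. When a ball of label $i$ is paired from row $s$ to row $s-1$, the free balls in the new columns are those with labels $s-1,\dots,i-1$. There are $k(i-s+1)$ of them. All are skipped if the pairing wraps, and none is skipped otherwise. So the weight of the pairing at $q=1$ in the large queue is its weight at $q=t^k$ in the small one.
\end{proof}

\end{document}
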